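\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\def\prfe{\hspace*{\fill} $\Box$

\smallskip \noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the orbital stability\\ of isotropic polytropes\\ in relativistic scalar gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Calogero, S\'anchez and Soler on the orbital stability of the energy minimizing polytropes of the Nordstr\"om-Vlasov system. Compactness of minimizing sequences is deduced from one scaling inequality, with no rearrangements and no auxiliary elliptic problem. Uniqueness of the minimizer, which previously rested on numerical simulations, is proved by an elementary comparison of radial solutions. The original large mass condition is not needed.
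\end{abstract}

\section{Introduction}\label{intro}
A galaxy in which collisions are negligible can be described by a density $f(t,x,p)\geq0$ of stars in phase space, with $x,p\in\R^3$, and a basic question is which of its equilibria are stable. In Nordstr\"om's scalar theory of gravity the stars interact through a potential $\phi(t,x)$ and have the particle energy
\[
E_\phi=\sqrt{e^{2\phi}+|p|^2}.
\]
In the variables of \cite{CSS}, the resulting Nordstr\"om-Vlasov system is
\begin{equation}\label{NV}
\begin{gathered}
\partial_tf+\nabla_pE_\phi\cdot\nabla_xf-\nabla_xE_\phi\cdot\nabla_pf=0,\\
\partial_t^2\phi-\Delta\phi=-e^{2\phi}\int_{\R^3}\frac{f}{E_\phi}\,dp.
\end{gathered}
\end{equation}
Its flow preserves all Lebesgue norms of $f$ and the energy
\[
H(f,\phi,\partial_t\phi)=\iint E_\phi f\,dp\,dx+\frac12\int\left(|\nabla\phi|^2+(\partial_t\phi)^2\right)dx.
\]
The isotropic polytropes are the static solutions with
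\begin{equation}\label{polytrope}
f_0=\left(\frac{E_0-E_{\phi_0}}{c}\right)_+^k,
\end{equation}
\begin{equation}\label{poisson}
\Delta\phi_0=e^{2\phi_0}\int_{\R^3}\frac{f_0}{E_{\phi_0}}\,dp,
\end{equation}
where $E_0$ and $c$ are positive constants.

Calogero, S\'anchez and Soler \cite[Thms.~2--4]{CSS} obtained such states for $0<k<2$ by minimizing the energy at given mass $M$ and under a bound on $\|f\|_{L^{1+1/k}}$. They derived their orbital stability for $M$ above a threshold $M_0$, following the approach of \cite{CL,SS}. Their compactness proof uses moment estimates, a second variational problem for the potential, symmetric rearrangements and a theorem of Burchard and Guo \cite{BG}. Spherical symmetry comes from the theorem of Brothers and Ziemer \cite{BZ}. Uniqueness of the minimizer is inferred from monotonicity properties which are observed numerically. For the relativistic Vlasov-Poisson system, Lemou, M\'ehats and Rapha\"el \cite{LMR} avoid the uniqueness question by exploiting equimeasurability. That device does not give the theorem of \cite{CSS}, where the data need only be close to the minimizer in energy, so that uniqueness cannot be bypassed.

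The purpose of this paper is to prove these three theorems by a shorter and entirely analytic argument, valid for all $M>0$. (The dispersion estimate of \cite{CSS} is a separate result, which plays no part in the stability theory and is not considered here.) There are two main points. First, if $\kappa$ denotes the least energy per unit mass, then only the truncation $(\kappa-E_\phi)_+$ of the particle energy matters for compactness. It is Lipschitz in $\phi$ and vanishes for $|p|\geq1$, so one can pass to the limit by dominated convergence. Second, the local polytropic index of equation (\ref{poisson}) is a decreasing function. This orders the radial solutions, and the ordering is incompatible with the virial relations for two distinct minimizers.

Several ingredients are borrowed. The scalings in Lemma \ref{scaling}, the virial relations and the normalized radial equation come from \cite{CSS}; we derive them again. The compactness argument follows the scheme of Lieb \cite{L} and Brezis and Lieb \cite{BL}. The proof of symmetry by polarization and the maximum principle is taken from \cite{BWW,MVS}. The homology variables in Lemma \ref{comparison} are classical \cite{Ch}, and Heinzle and Uggla \cite{HU} used them, with a variable index, to study mass-radius relations of Newtonian stars. Monotonicity of the index and of $-ru'/u$ is a familiar tool for uniqueness of radial solutions, see for instance \cite{KZ}, and Lieb and Yau \cite{LY} obtained uniqueness of white dwarfs from a monotonicity of the mass. Apart from the global existence theorem \cite{C}, only textbook results are used without proof.

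Section \ref{results} contains the statements and the deduction of stability from compactness and uniqueness. Two bounds on the energy are proved in Section \ref{bounds} and lead to compactness in Section \ref{compactness}. In Section \ref{shape} we identify the minimizers as spherical polytropes, and in Section \ref{uniqueness} we show that there is only one.

\section{Orbital stability}\label{results}
Throughout, $0<k<2$, $M>0$ and $J>0$ are fixed, and $q=1+1/k>3/2$. We write $\|\cdot\|_r$ for the $L^r$ norm, and $T_y$ for the translation by $y$ in the variable $x$. Let
\[
\Gamma=\{f\geq0:\ \|f\|_1=M,\ \|f\|_q\leq J\},\qquad D^1=\{\phi\in L^6(\R^3):\ \nabla\phi\in L^2\}.
\]
For $\phi\in D^1$ we set $\Di(\phi)=\|\nabla\phi\|_2^2$ and recall the Sobolev inequality $\|\phi\|_6^2\leq C\,\Di(\phi)$. The variational problem is
\[
I=\inf_{\Gamma\times D^1}\En,\qquad \En(f,\phi)=H(f,\phi,0)=\iint E_\phi f\,dp\,dx+\frac12\Di(\phi).
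\]
The further condition $\iint E_{\phi=0}\,f\,dp\,dx<\infty$ imposed in \cite{CSS} holds for every pair in $\Gamma\times D^1$ of finite energy.

\begin{theorem}\label{existence}
We have $I<M$. For every minimizing sequence $(f_n,\phi_n)$ in $\Gamma\times D^1$ there are $y_n\in\R^3$ and a minimizer $(f_0,\phi_0)\in\Gamma\times D^1$ such that, along a subsequence,
\[
\|T_{y_n}f_n-f_0\|_1+\|T_{y_n}f_n-f_0\|_q+\|\nabla T_{y_n}\phi_n-\nabla\phi_0\|_2\to0.
\]
\end{theorem}

\begin{theorem}\label{minimizer}
The minimizer $(f_0,\phi_0)$ is unique up to translations in space. It satisfies (\ref{polytrope}) and (\ref{poisson}), with
\begin{equation}\label{multipliers}
E_0=\frac1M\left(I-\frac{2-k}{6}\,\Di(\phi_0)\right),\qquad c=\frac{k+1}{2-k}\,\frac{I-E_0M}{J^q}>0,
\end{equation}
and $\frac{k+4}{6}\frac IM<E_0<\frac IM$. The density $f_0$ has compact support, and $\phi_0$ is of class $C^2$ and tends to zero at infinity. The pair is spherically symmetric about some point and is a static mild solution of (\ref{NV}), that is, $f_0$ is constant along the characteristics.
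\end{theorem}

\begin{theorem}\label{stability}
Let $(f_0,\phi_0)$ be a minimizer. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If
\[
f^{\rm in}\in\Gamma\cap C^1_c,\quad \phi_0^{\rm in}\in C^3\cap D^1,\quad \phi_1^{\rm in}\in C^2\cap L^2,\quad
|H(f^{\rm in},\phi_0^{\rm in},\phi_1^{\rm in})-I|\leq\delta,
\]
then the solution $(f,\phi)\in C^1\times C^2$ of (\ref{NV}) with these initial data satisfies, for all $t>0$,
\begin{equation}\label{close}
\inf_{y\in\R^3}\Big(\|f-T_yf_0\|_1+\|f-T_yf_0\|_q+\|\nabla\phi-\nabla T_y\phi_0\|_2\Big)+\|\partial_t\phi\|_2\leq\varepsilon.
\end{equation}
\end{theorem}

Two comments are in order.
\begin{itemize}
\item[i)] These statements contain Theorems 2--4 of \cite{CSS}. They also show that the threshold $M_0$ of that paper is zero, a question left open there.
\item[ii)] By \cite{C}, data in $C^1_c\times(C^3_b\cap H^1)\times(C^2_b\cap L^2)$ with $f^{\rm in}\geq0$ give a unique global solution in $C^1\times C^2$, which conserves $H$ and the Lebesgue norms of $f$. Finite speed of propagation extends this to the data of Theorem \ref{stability}. Indeed, let $f^{\rm in}$ vanish for $|x|>\varrho$ and let $T>0$. Solve (\ref{NV}) with the field data cut off smoothly outside $|x|\leq\varrho+2T$, and add to the potential the free wave with the remaining data. Up to time $T$ this wave does not meet the particles, so the sum is a solution. Its potential differs from a finite energy free wave by a compactly supported function. Thus $\phi(t)\in D^1$, and the conservation laws persist.
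\end{itemize}

\noindent\textit{Proof of Theorem \ref{stability}: } Otherwise there are $\varepsilon>0$, solutions $(f_n,\phi_n)$ with energy at most $I+1/n$, and times $t_n$ at which (\ref{close}) fails. By the conservation laws, $f_n(t_n)\in\Gamma$ and
\[
I\leq\En(f_n(t_n),\phi_n(t_n))\leq I+\frac1n-\frac12\|\partial_t\phi_n(t_n)\|_2^2.
\]
Hence $\|\partial_t\phi_n(t_n)\|_2\to0$ and $(f_n(t_n),\phi_n(t_n))$ is a minimizing sequence. By Theorems \ref{existence} and \ref{minimizer}, suitable translates of a subsequence converge to $(f_0,\phi_0)$ in the norms of (\ref{close}), a contradiction.
\prfe

\section{Bounds on the energy}\label{bounds}
We set $\kappa=I/M\geq0$. The first bound is obtained by testing the energy in the Newtonian regime.

\begin{lemma}\label{binding}
We have $\kappa<1$.
\end{lemma}
\noindent\textit{Proof: } Take $f\in\Gamma$ with compact support, and $\psi\in C_c^\infty(\R^3)$ with $\psi(x)=1$ whenever $f(x,p)\neq0$. The pair $\big(f(\epsilon x,p/\epsilon),-\epsilon^{3/2}\psi(\epsilon x)\big)$ belongs to $\Gamma\times D^1$ and has the energy
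\[
\iint\sqrt{e^{-2\epsilon^{3/2}}+\epsilon^2|p|^2}\;f\,dp\,dx+\frac{\epsilon^2}{2}\Di(\psi)=M-M\epsilon^{3/2}+O(\epsilon^2).
\]
This is less than $M$ for small $\epsilon>0$.
\prfe

The second bound relaxes the mass constraint. It holds on the convex set
\[
K=\{f\geq0:\ \|f\|_1\leq M,\ \|f\|_q\leq J\},
\]
which is weakly closed in $L^q$.

\begin{lemma}\label{scaling}
For all $f\in K$ and $\phi\in D^1$,
\begin{equation}\label{key}
\iint(\kappa-E_\phi)f\,dp\,dx\leq\frac12\Di(\phi).
\end{equation}
If equality holds and $\phi\neq0$, then $\|f\|_1=M$ and $\|f\|_q=J$.
\end{lemma}
\noindent\textit{Proof: } We may assume that $\beta=\|f\|_1/M\in(0,1]$. For $\theta\geq1$ put
\[
\widetilde f(x,p)=\beta^2\theta^3f(\beta\theta x,p),\qquad\widetilde\phi(x)=\phi(\beta\theta x).
\]
Then $\|\widetilde f\|_1=M$ and $\|\widetilde f\|_q^q=\beta^{2q-3}\theta^{3q-3}\|f\|_q^q$. Whenever $\widetilde f\in\Gamma$, we obtain
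\[
\kappa\|f\|_1=\beta I\leq\beta\,\En(\widetilde f,\widetilde\phi)=\iint E_\phi f\,dp\,dx+\frac{1}{2\theta}\Di(\phi).
\]
Since $2q>3$, the choice $\theta=1$ is always allowed and gives (\ref{key}). If $\beta<1$ or $\|f\|_q<J$, some $\theta>1$ is allowed, and then (\ref{key}) is strict for $\phi\neq0$.
\prfe

\section{Compactness of minimizing sequences}\label{compactness}
In this section we prove Theorem \ref{existence}. Let $(f_n,\phi_n)$ be a minimizing sequence. Then $\Di(\phi_n)$ and $\|\phi_n\|_6$ are bounded, and $f_n$ is bounded in $L^r$ for $1\leq r\leq q$, in particular for $r=6/5$ and $r=4/3$. We pass to subsequences without changing notation.

\medskip
\noindent\textit{Step 1: a non-zero limit.} Fix $\nu\in(\kappa,1)$ and let $w_n=(\log\nu-\phi_n)_+$. As $E_\phi\geq\max(e^\phi,|p|)$, we have $\nu-E_{\phi_n}\leq w_n\mathbf 1_{\{|p|<1\}}$. Therefore
\[
(\nu-\kappa)M+o(1)=\nu M-\En(f_n,\phi_n)\leq\iint(\nu-E_{\phi_n})f_n\,dp\,dx\leq C\|w_n\|_4\|f_n\|_{4/3},
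\]
so $\|w_n\|_4$ stays away from zero. The sequence $w_n$ is bounded in $H^1$, because $w_n\leq|\phi_n|^3/(\log\nu)^2$ and $|\nabla w_n|\leq|\nabla\phi_n|$. Summing the Sobolev inequality over a tiling of $\R^3$ by unit cubes $Q$, we find
\[
\|w_n\|_4^4\leq C\|w_n\|_{H^1}^2\sup_Q\|w_n\|_{L^4(Q)}^2.
\]
Since $w_n\leq|\phi_n|$, we can translate $(f_n,\phi_n)$ so that the $L^4$ norm of $\phi_n$ on a fixed cube stays away from zero. By weak compactness and Rellich's theorem we may then assume that
\[
\begin{gathered}
f_n\rightharpoonup f_0\ \text{ in }L^{6/5}\text{ and }L^q,\qquad\nabla\phi_n\rightharpoonup\nabla\phi_0\ \text{ in }L^2,\\
\phi_n\to\phi_0\ \text{ in }L^4_{\rm loc}\text{ and a.e.},
\end{gathered}
\]
where $f_0\in K$ and $\phi_0\in D^1$, $\phi_0\neq0$.

\medskip
\noindent\textit{Step 2: the limit is a minimizer.} Let $W(\phi)=(\kappa-E_\phi)_+$. Applying (\ref{key}) to $f\mathbf 1_{\{E_\phi<\kappa\}}$ gives
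\begin{equation}\label{keyW}
\iint W(\phi)f\,dp\,dx\leq\frac12\Di(\phi),\qquad f\in K,\ \phi\in D^1.
\end{equation}
Since $\kappa<1$, the function $W$ vanishes for $\phi=0$ and for $|p|\geq1$. It is $1$-Lipschitz in $\phi$, as $\partial_\phi E_\phi=e^{2\phi}/E_\phi\leq E_\phi$. Hence $W(\phi_0)\in L^6(\R^6)$ and
\[
|W(\phi_n)-W(\phi_0)-W(\phi_n-\phi_0)|\leq2\min\big(|\phi_0|,|\phi_n-\phi_0|\big)\,\mathbf 1_{\{|p|<1\}}.
\]
The right hand side tends to zero in $L^6(\R^6)$ by dominated convergence. Using the minimizing property, the weak convergence of $f_n$ in $L^{6/5}$ and (\ref{keyW}), we get
\begin{align*}
\frac12\Di(\phi_n)&=\iint(\kappa-E_{\phi_n})f_n\,dp\,dx+o(1)\leq\iint W(\phi_n)f_n\,dp\,dx+o(1)\\
&=\iint W(\phi_0)f_0\,dp\,dx+\iint W(\phi_n-\phi_0)f_n\,dp\,dx+o(1)\\
&\leq\iint W(\phi_0)f_0\,dp\,dx+\frac12\Di(\phi_n-\phi_0)+o(1).
\end{align*}
But $\Di(\phi_n)-\Di(\phi_n-\phi_0)\to\Di(\phi_0)$. It follows that $\phi_0$ and $\widehat f=f_0\mathbf 1_{\{E_{\phi_0}<\kappa\}}$ give equality in (\ref{key}). By Lemma \ref{scaling}, $\|\widehat f\|_1=M$ and $\|\widehat f\|_q=J$. As $\widehat f\leq f_0\in K$, this forces $\widehat f=f_0$. Thus $f_0\in\Gamma$, and the equality in (\ref{key}) says that $\En(f_0,\phi_0)=\kappa M=I$.

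\medskip
\noindent\textit{Step 3: strong convergence.} Since $\|f_n\|_q\leq J=\|f_0\|_q$, uniform convexity gives $f_n\to f_0$ in $L^q$, and we may assume convergence a.e. The masses being equal, $\|f_n-f_0\|_1=2\|(f_0-f_n)_+\|_1\to0$ by dominated convergence. Finally, Fatou's lemma yields
\[
\limsup_{n\to\infty}\frac12\Di(\phi_n)\leq I-\iint E_{\phi_0}f_0\,dp\,dx=\frac12\Di(\phi_0),
\]
so $\nabla\phi_n\to\nabla\phi_0$ in $L^2$. Together with Lemma \ref{binding}, this proves Theorem \ref{existence}.
\prfe

\section{The shape of minimizers}\label{shape}
Here we prove all of Theorem \ref{minimizer} except uniqueness. The source term of a polytrope will be expressed through the function $g$ defined by $g(u)=0$ for $u\leq0$ and
\[
g(u)=4\pi t^2\int_t^1(1-z)^k\sqrt{z^2-t^2}\,dz,\qquad t=e^{-u},\quad u>0.
\]

\begin{lemma}\label{index}
The function $g$ is bounded, Lipschitz and of class $C^1$, and $g(u)/u^{k+3/2}$ has a finite limit $g_*>0$ as $u\to0^+$. The index $N(u)=ug'(u)/g(u)$ is strictly decreasing on $(0,\infty)$, with $N(0^+)=k+3/2$.
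\end{lemma}
\noindent\textit{Proof: } The substitution $z=t+(1-t)\tau$ gives
\[
g(u)=4\pi t^2(1-t)^{k+3/2}h(t),\qquad h(t)=\int_0^1(1-\tau)^k\sqrt\tau\,\sqrt{\tau+(2-\tau)t}\;d\tau.
\]
The function $h$ is smooth, increasing and concave for $t>0$, and
\[
h'\leq\int_0^1(1-\tau)^kd\tau=\frac1{k+1},\qquad h\geq\int_0^1(1-\tau)^k\tau\,d\tau=\frac{1}{(k+1)(k+2)}.
\]
The first assertion follows. Set $\ell(u)=th'(t)/h(t)$. Then $0<\ell\leq4e^{-u}$, and $\ell'(u)=-\ell+\ell^2-t^2h''/h\geq-\ell$. Now
\[
N(u)=\Big(k+\frac32\Big)\frac{u}{e^u-1}-u\,(2+\ell(u)).
\]
The first term is decreasing, while $\big(u(2+\ell)\big)'\geq2-u\ell\geq2-4/e>0$.
\prfe

Let $(f_0,\phi_0)$ be any minimizer, and write $E=E_{\phi_0}$, $\Di=\Di(\phi_0)$. Since $I<M$, we have $\phi_0\neq0$, and so $\|f_0\|_q=J$ by Lemma \ref{scaling}.

\medskip
\noindent\textit{The Euler-Lagrange equations.} We use the Kuhn-Tucker theorem \cite[\S8.3]{Lu}. Suppose that a point minimizes a convex function $F$ on a convex set $X$ under finitely many convex constraints $G_i\leq0$, and that some point of $X$ satisfies all the constraints strictly. Then the first point minimizes $F+\sum\lambda_iG_i$ on all of $X$, for some $\lambda_i\geq0$.

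By Lemma \ref{scaling}, $f_0$ minimizes $\iint(E-\kappa)f\,dp\,dx$ over $K$, and $f=0$ satisfies both constraints strictly. Hence there are $E_0\leq\kappa$ and $c\geq0$ such that $f_0$ minimizes
\[
\iint\Big((E-E_0)f+\frac cq\,f^q\Big)\,dp\,dx
\]
among all $0\leq f\in L^1\cap L^q$ with $Ef\in L^1$. Therefore, for a.e.\ $(x,p)$, the value $f_0(x,p)$ minimizes the integrand over $[0,\infty)$. If $c$ were zero, $f_0$ would be concentrated on the null set $\{E=E_0\}$. So $c>0$ and (\ref{polytrope}) holds, with $0<E_0<1$.

Next, we differentiate $\En(f_0,\phi_0+\epsilon\zeta)$ at $\epsilon=0$, for $\zeta\in C_c^\infty(\R^3)$. This is legitimate because $\phi_0<0$ where $f_0>0$, and it gives (\ref{poisson}) in the sense of distributions. Inserting (\ref{polytrope}) and using $z=E/E_0$ as variable of integration, we obtain
\begin{equation}\label{semilinear}
\Delta\phi_0=b^{-2}g(-a-\phi_0),\qquad a=-\log E_0>0,\quad b=c^{k/2}E_0^{-2-k/2}.
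\end{equation}
The right hand side is bounded. It is also integrable, being at most $\int f_0\,dp$. Its Newtonian potential differs from $\phi_0$ by a harmonic function in $L^6$, and so equals $\phi_0$. Thus $\phi_0$ is Lipschitz and tends to zero at infinity. Consequently $f_0$ has compact support, the right hand side of (\ref{semilinear}) is Lipschitz, and $\phi_0\in C^2$. As $E$ is constant along the characteristics, so is $f_0$.

\medskip
\noindent\textit{The virial relations.} The pairs $\big(f_0(\alpha x,p/\alpha),\phi_0(\alpha x)\big)$, $\alpha>0$, belong to $\Gamma\times D^1$. Differentiating their energy at $\alpha=1$ gives
\begin{equation}\label{virial}
\iint\frac{|p|^2}{E}\,f_0\,dp\,dx=\frac{\Di}{2}.
\end{equation}
We have $cf_0^q=(E_0-E)f_0$. Integrating this identity, and also $\nabla_p\cdot(p\,cf_0^q)=3cf_0^q-(k+1)|p|^2f_0/E$, we find
\[
cJ^q=E_0M-I+\frac\Di2,\qquad 3cJ^q=(k+1)\frac\Di2.
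\]
These two relations are equivalent to (\ref{multipliers}). Since $e^{2\phi_0}=E^2-|p|^2$, equations (\ref{poisson}) and (\ref{virial}) also give
\begin{equation}\label{flux}
\int\Delta\phi_0\,dx=\iint Ef_0\,dp\,dx-\frac\Di2=I-\Di.
\end{equation}
In particular $0<\Di<I$, which by (\ref{multipliers}) is the stated range of $E_0$.

\medskip
\noindent\textit{Spherical symmetry.} Place the origin at a minimum point of $\phi_0$. Let $\Sigma$ be an open half-space containing the origin, and let $x\mapsto\bar x$ be the reflection in $\partial\Sigma$. Define
\[
\psi(x)=\min\{\phi_0(x),\phi_0(\bar x)\},\qquad\psi(\bar x)=\max\{\phi_0(x),\phi_0(\bar x)\},\qquad x\in\overline\Sigma,
\]
and $f_\psi=((E_0-E_\psi)/c)_+^k$. We have only exchanged the values of $(f_0,\phi_0)$ at some pairs of points $x,\bar x$. The Lebesgue norms of the density and both terms of the energy are therefore unchanged, and $(f_\psi,\psi)$ is a minimizer. Varying the potential as above, we see that $\psi$ is a $C^2$ solution of (\ref{semilinear}), with the same $a$ and $b$. Hence the function
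\[
d(x)=\psi(\bar x)-\psi(x)=|\phi_0(\bar x)-\phi_0(x)|,\qquad x\in\Sigma,
\]
satisfies $d\geq0$ and $\Delta d\leq Cd$. By the strong maximum principle, $d$ vanishes either everywhere or nowhere in $\Sigma$. As $\phi_0(0)\leq\phi_0(\bar0)$, in both cases $\phi_0(x)\leq\phi_0(\bar x)$ for all $x\in\Sigma$.

Given $|x|<|y|$, let $\Sigma$ be the set of points closer to $x$ than to $y$. We obtain $\phi_0(x)\leq\phi_0(y)$. By continuity $\phi_0$ depends only on $|x|$, and the symmetry of $f_0$ follows from (\ref{polytrope}).

\section{Uniqueness of the minimizer}\label{uniqueness}
For a minimizer centered at the origin, put $u(r)=-a-\phi_0(x)$, where $|x|=br$. By (\ref{semilinear}),
\begin{equation}\label{ode}
(r^2u')'=-r^2g(u),\qquad u(0)>0,\quad u'(0)=0.
\end{equation}
The function $u$ is strictly decreasing and tends to $-a$, so it has exactly one zero $R$. For $r\geq R$ it equals $-a+aR/r$. Hence $a=-Ru'(R)$, and (\ref{flux}) becomes
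\begin{equation}\label{exterior}
4\pi abR=I-\Di.
\end{equation}
Equation (\ref{ode}) contains none of the multipliers, and its solutions can be compared directly.

\begin{lemma}\label{comparison}
Let $u_1,u_2$ solve (\ref{ode}), with zeros $R_1,R_2$, and set $a_i=-R_iu_i'(R_i)$. If $u_1(0)<u_2(0)$, then
\[
a_1<a_2\qquad\text{and}\qquad R_1^2\,a_1^{k+1/2}\leq R_2^2\,a_2^{k+1/2}.
\]
\end{lemma}
\noindent\textit{Proof: } For either solution, consider on $(0,R)$ the positive functions
\[
U=-\frac{rg(u)}{u'},\qquad V=-\frac{ru'}{u}.
\]
We have $(U,V)\to(3,0)$ as $r\to0$, and $V\to\infty$ as $r\to R$. By (\ref{ode}),
\[
rU'=U\big(3-U-N(u)V\big),\qquad rV'=V(U+V-1).
\]
The Pohozaev function
\[
P=r^3u'^2+r^2uu'+\tfrac13r^3ug(u)=ru^2V\big(\tfrac13U+V-1\big)
\]
vanishes at $r=0$, and $P'=\frac13r^3u'g(u)(N(u)-5)>0$ because $N<7/2$. Thus $U+V-1>0$, and we may take $V\in(0,\infty)$ as the independent variable:
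\[
\frac{d\log u}{dV}=-\frac{1}{U+V-1},\qquad V\frac{d\log U}{dV}=-1+\frac{2+V-N(u)V}{U+V-1}.
\]

We compare the two solutions at equal values of $V$. The first equation shows that $u_2/u_1$ increases wherever $U_2>U_1$. By the second, $Y=\log(U_2/U_1)$ satisfies $Y(0^+)=0$ and
\begin{equation}\label{Y}
V\frac{dY}{dV}=\frac{A_2}{U_2+V-1}-\frac{A_1}{U_1+V-1},\qquad A_i=2+V-N(u_i)V.
\end{equation}
By Lemma \ref{index}, $A_2>A_1$ wherever $u_2>u_1$.

On some interval $(0,V_0)$ we have $u_2>u_1$ and $A_2>A_1>0$, so that $Y\leq0$ implies $dY/dV>0$ there. If $Y(V_1)\leq0$ for some $V_1<V_0$, then $Y$ would be negative and increasing on $(0,V_1)$, contrary to $Y(0^+)=0$. Hence $Y>0$ on $(0,V_0)$. Suppose now that $Y$ has a first zero. Up to that point $u_2/u_1$ increases, so at that point $u_2>u_1$ and $U_2=U_1$. Then (\ref{Y}) gives $dY/dV>0$, which is impossible at a first zero.

We conclude that $U_2>U_1$ for all $V$, and that $u_2/u_1$ increases from an initial value greater than $1$. As $V\to\infty$,
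\[
uV=-ru'\to a,\qquad UV^{k+3/2}=r^2\,\frac{g(u)}{u^{k+3/2}}\,(uV)^{k+1/2}\to g_*R^2a^{k+1/2}.
\]
Both inequalities follow.
\prfe

We can now complete the proof of Theorem \ref{minimizer}. By (\ref{multipliers}), the quantities $\Di$ and $b$ of a minimizer are explicit functions of $a$:
\[
\Di=\frac{6M}{2-k}\,(\kappa-e^{-a}),\qquad b=C_0\,e^{2a}(\kappa e^a-1)^{k/2},
\]
where $C_0>0$ depends only on $M$, $J$ and $k$. Multiplying (\ref{exterior}) by $C_0a^{k/2}/b$, we obtain
\begin{equation}\label{final}
4\pi C_0\,a^{3/4}\big(R^2a^{k+1/2}\big)^{1/2}=(I-\Di)\cdot e^{-2a}\cdot\Big(\frac{\kappa e^a-1}{a}\Big)^{-k/2}.
\end{equation}
The three factors on the right are positive for every minimizer, and each is a strictly decreasing function of $a$. For the last one, note that
\[
\frac{\kappa e^a-1}{a}=\kappa\,\frac{e^a-1}{a}-\frac{1-\kappa}{a}
\]
is increasing, since $0\leq\kappa<1$.

Suppose that two centered minimizers have $u_1(0)<u_2(0)$. By Lemma \ref{comparison}, $a_1<a_2$ and the left hand side of (\ref{final}) is larger for the second minimizer than for the first. The right hand side is smaller, a contradiction. Hence $u_1(0)=u_2(0)$. As $g$ is Lipschitz, Gronwall's lemma applied to $u(r)=u(0)-\int_0^r s(1-s/r)g(u(s))\,ds$ gives $u_1=u_2$. The two minimizers therefore have the same $a$, hence the same $E_0$, $c$ and $b$, and so they coincide.
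\prfe

\end{document}
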